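\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,hmarginratio={1:1},vmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tf}{\widetilde{f}}
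\newcommand{\eps}{\varepsilon}

\title[Counting crossings and pseudo-isotopies of 4-manifolds]{Counting crossings: a short proof of Singh's theorem on pseudo-isotopies of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be $S^1\times S^2$ or the connected sum of two closed, orientable, aspherical 3-manifolds. Singh found a group of mapping classes of $M\times I$, all pseudo-isotopic to the identity, which surjects onto a free abelian group of infinite rank. We give an elementary proof of this theorem that treats both cases at once. The pseudo-isotopies are given by a formula, and the resulting diffeomorphisms are told apart by counting crossings in the projections of arcs to $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $I=[0,1]$. For a compact smooth manifold $X$, a self-diffeomorphism $F$ of $X\times I$ is called a \emph{pseudo-isotopy} when it fixes $X\times 0\cup\partial X\times I$ pointwise. The diffeomorphisms of $X$ which occur as $F|_{X\times 1}$ are said to be \emph{pseudo-isotopic to the identity}. They form a subgroup $\Diff_{PI}(X,\partial X)$ of the group $\Homeo(X,\partial X)$ of homeomorphisms fixing the boundary.

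The main theorem of Singh's paper \cite{Singh} says that, for the 4-manifolds below, some subgroup $K\leqslant\pi_0\Diff_{PI}(X,\partial X)$ surjects onto $\bigoplus_{\N}\Z$. Our aim is to prove this using only general position, intersection numbers and the Hurewicz theorem. We obtain it in the following form, where $e_1,e_2,\ldots$ is the standard basis of $\bigoplus_\N\Z$.

\begin{mainthm}\label{thm:main}
Let $M$ be $S^1\times S^2$, or the connected sum $M_1\# M_2$ of two closed, orientable, aspherical 3-manifolds, and put $X=M\times I$. There are a homomorphism
\[\Phi\colon\pi_0\Homeo(X,\partial X)\longrightarrow\bigoplus_{k\in\N}\Z\]
and diffeomorphisms $f_1,f_2,\ldots\in\Diff_{PI}(X,\partial X)$ with $\Phi(f_n)=\pm e_n$. In particular the whole group $K=\pi_0\Diff_{PI}(X,\partial X)$ surjects onto $\bigoplus_\N\Z$, and no two of the $f_n$ are isotopic.
\end{mainthm}

Singh passes from his theorem to closed manifolds by a lemma of Igusa \cite[Lemma~5.1]{Igusa21}. Our invariant also gives this corollary directly.

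\begin{maincor}\label{cor:closed}
For $M$ as in Theorem \ref{thm:main}, a subgroup of $\pi_0\Diff_{PI}(M\times S^1)$ surjects onto $\bigoplus_\N\Z$.
\end{maincor}

To define $\Phi(f)$, let a point $x$ travel around a loop in $M$ and project the arc $f(x\times I)$ to $M$. At isolated moments the projection crosses itself. We count the crossings at which the earlier strand is the higher one, sorted by their elements of $\pi_1M$. To define $f_n$, we push a ball around an essential 2-sphere. The effect on the arcs is to add a small sphere on a long whisker, and the crossings come from the two points where the projected whisker meets the projected sphere.

\begin{convention}
All 3-manifolds are smooth and connected, and $\N=\{1,2,\ldots\}$.
\end{convention}

We now compare this with the earlier proofs. Singh works with the second obstruction of Hatcher and Wagoner \cite{HW}, as corrected by Igusa \cite{Igusa84}. His argument needs Cerf theory, a realisation theorem proved with Whitney discs, and a duality formula. For $M_1\# M_2$ it also needs the Farrell--Jones conjecture for 3-manifold groups, to bound the rank of $K_3\Z[\pi_1M]$. His results on the images of the Hatcher--Wagoner obstructions are neither used nor reproved here. Igusa \cite{Igusa21} applied the same obstruction to connected sums with $S^1\times S^2$. For $S^1\times S^2\times I$, Fern\'andez, Gay, Hartman and Kosanovi\'c \cite{FGHK} gave explicit barbell diffeomorphisms and detected them in two ways: by the second obstruction, and by the computation of the fundamental group of the space of framed circles in $S^1\times D^3$.

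The closest work is that of Lin, Xie and Zhang \cite{LXZ}. They prove the much more general result that the image of $\pi_0\Diff_{PI}(M\times I,\partial)$ in the topological mapping class group has infinite rank whenever $M$ is compact and oriented with $\pi_1M$ infinite; see also \cite{GN} for the topological category. The idea of testing a barbell diffeomorphism on a loop of vertical arcs appears in their treatment of connected sums. They compute the fundamental group of a space of embedded arcs, using the Dax isomorphism theorem and the vanishing of the Dax homomorphism on $\pi_3$, and then distinguish conjugacy classes in it. They treat $S^1\times S^2$ separately, by comparison with the mapping class group of $S^1\times D^3$.

Our other ingredients have precedents too. The count $\Phi$ is modelled on the Dax invariant \cite{Dax}, as developed in dimension 4 by Gabai \cite{Gabai} and by Kosanovi\'c and Teichner \cite{KT}. Budney and Gabai \cite{BG1} detect families of arcs using pairs of points aligned in a fixed direction, and Cha \cite{Cha} uses a Thom class to define Dax invariants without smoothness. The $f_n$ are barbell diffeomorphisms in the sense of \cite{BG1}, of the self-referential kind (compare \cite{Gabai,LWXZ}), and Lemma \ref{lem:push} is a version of the construction in \cite{BG1}. It is also known that barbells with an unknotted cuff give diffeomorphisms pseudo-isotopic to the identity; see \cite{BG2}, and also \cite{Kos,FGHK}.

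What we contribute is a route which needs none of these results. We count crossings in the loop of arcs itself, rather than double points in a null-homotopy of it, so there is no indeterminacy and no embedding space to compute. We allow the arcs to pass through themselves in the universal cover, so the calculation depends only on one homology class. Finally, we place the barbell on the graph of a function, so the pseudo-isotopy and the crossings can be read from the same formula.

\section{Background}\label{sec:background}

\subsection{Covers and heights}
Let $M$ be a closed oriented 3-manifold, with universal cover $p\colon\tM\to M$ and deck group $\pi$. Put $X=M\times I$ and $\tX=\tM\times I$. The \emph{translates} of a subset $Y$ of $\tM$ or $\tX$ are the sets $gY$ with $1\neq g\in\pi$. The \emph{height} of $(x,s)\in\tM\times\R$ is $s$, and we say that $(x,s)$ lies \emph{over} $(y,t)$ if $x=y$ and $s>t$.

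Each $f\in\Homeo(X,\partial X)$ has a unique lift $\tf\colon\tX\to\tX$ fixing $\tM\times0$ pointwise. By uniqueness, $\tf$ commutes with $\pi$.

\subsection{Intersection numbers}\label{sec:intersection}
Let $Q$ be a manifold and $O\subset Q$ a co-oriented submanifold of codimension 3 which is closed as a subset. Let $P$ be a compact oriented 3-manifold. The \emph{intersection number} with $O$ of a continuous map $\mu\colon(P,\partial P)\to(Q,Q\setminus O)$ is the value of the Thom class of $O$ on $\mu_*[P,\partial P]$. It is invariant under homotopies of maps of pairs. If $\mu^{-1}(O)$ is split into finitely many disjoint compact pieces, it is the sum of their contributions, each depending only on $\mu$ near that piece. A point at which $\mu$ is smooth and transverse to $O$ contributes $\pm1$.

\subsection{Three standard facts}
We will use the following.
\begin{enumerate}[(F1)]
\item Maps $\alpha,\alpha'\colon I^2\to Y$ which agree on $\partial I^2$ have a difference class $[\alpha-\alpha']\in H_2(Y)$. If $Y$ is simply connected and this class is zero, then they are homotopic rel $\partial I^2$, by the Hurewicz theorem.
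\item A local diffeomorphism which is injective on a compact set is injective on a neighbourhood of that set.
\item Any smooth closed 3-ball in the interior of a 3-manifold can be carried onto any other by a diffeomorphism. This is the disc theorem \cite{Palais}.
\end{enumerate}

\section{The crossing invariant \texorpdfstring{$\Phi$}{Phi}}\label{sec:invariant}

Fix an element $c\in\pi$ of infinite order, and a path $\gamma\colon\R\to\tM$ with $\gamma(r+1)=c\gamma(r)$.

\begin{definition}
A \emph{band} is a continuous map $A\colon\R\times I\to\tX$ such that, for all $r,s,t$,
\begin{enumerate}
\item $A(r+1,s)=cA(r,s)$;
\item $A(r,0)$ has height $0$ and $A(r,1)$ has height $1$;
\item $A(r,s)\neq gA(r,t)$ whenever $1\neq g\in\pi$.
\end{enumerate}
For $g\neq1$, a \emph{$g$-crossing} of $A$ is a triple $(r,s,t)$ with $s\leq t$ such that $A(r,s)$ lies over $gA(r,t)$.
\end{definition}

Thus each path $A(r,-)$ must miss its translates, but it need not be embedded.

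Let $Q$ be the space of ordered pairs of distinct points of $\tM\times\R$, modulo the diagonal action of $\pi$. Let $O\subset Q$ consist of the pairs whose first point lies over the second. This is a submanifold of codimension 3, co-oriented by the orientation of $M$. It is closed because the two points may not collide. For a band $A$ and $k\in\N$, conditions (1) and (3) give a map
\[A_k\colon P=(\R/\Z)\times\{0\leq s\leq t\leq1\}\longrightarrow Q,\qquad (r,s,t)\longmapsto\big[A(r,s),\,c^kA(r,t)\big],\]
and $A_k^{-1}(O)$ is the set of $c^k$-crossings, with $r$ taken modulo 1.

There are no crossings on $\partial P$. Indeed, if $s=0$ the first point has height 0, if $t=1$ the second has height 1, and if $s=t$ their heights are equal. So we may define $\Phi_k(A)\in\Z$ to be the intersection number of $A_k$ with $O$, and this is invariant under homotopy through bands. The projection of $A(I\times I)$ to $\tM$ is compact, so it meets only finitely many of its translates. Hence $\Phi_k(A)=0$ for large $k$.

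For $f\in\Homeo(X,\partial X)$, put
\[A^f(r,s)=\tf(\gamma(r),s).\]
This is a band, since $\tf$ is injective and commutes with the free action of $\pi$. We define $\Phi_k(f)=\Phi_k(A^f)$ and $\Phi(f)=(\Phi_k(f))_{k\in\N}$.

\begin{proposition}\label{prop:hom}
The map $\Phi\colon\pi_0\Homeo(X,\partial X)\to\bigoplus_{\N}\Z$ is a well defined homomorphism.
\end{proposition}

\begin{proof}
An isotopy of $f$ gives a homotopy of $A^f$ through bands, so $\Phi$ is well defined. Given $f$ and $f'$, compress them by isotopies so that $f$ is supported in $M\times[0,\frac12]$ and $f'$ in $M\times[\frac12,1]$. Then $ff'$ preserves both halves, so its band has no crossing with $s\leq\frac12\leq t$. Likewise all crossings of $A^f$ have $t<\frac12$, and all crossings of $A^{f'}$ have $s>\frac12$.

Where $t<\frac12$ we have $A_k^{ff'}=A_k^f$. On the upper half of $\tX$ the map $\tf$ is a deck transformation, which is central because $\tf$ commutes with $\pi$. So where $s>\frac12$ we have $A_k^{ff'}=A_k^{f'}$ as maps to $Q$. Adding the contributions gives $\Phi_k(ff')=\Phi_k(f)+\Phi_k(f')$.
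\end{proof}

\section{Realising values of \texorpdfstring{$\Phi$}{Phi}}\label{sec:realisation}

Let $S\subset\tM$ be a lift of a smoothly embedded 2-sphere in $M$. Let $\Gamma\subset\tM$ be the full preimage of a finite graph embedded in $M$ with smooth edges. Assume that $\Gamma$ meets $S$ in a single point $x_0$, transversely and in the interior of an edge. This section proves the following.

\begin{proposition}\label{prop:realise}
Suppose that $\gamma$ is an edge path in $\Gamma$, and let $g_1x_0,\ldots,g_mx_0$ be its successive visits to the orbit of $x_0$ during the period $0\leq r<1$. For each $n\in\N$ there is $f_n\in\Diff_{PI}(X,\partial X)$ such that, for every $k\in\N$, the integer $\Phi_k(f_n)$ is a sum of terms $\pm1$, with one term for each $i$ satisfying
\[g_i^{-1}c^kg_i\in\{c^n,c^{-n}\}.\]
\end{proposition}

\subsection{Pushing a ball around a sphere}

\begin{lemma}\label{lem:push}
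Let $N\cong S^2\times I$, let $E\subset\Int N$ be a smooth closed 3-ball, and put $N_0=N\setminus\Int E$. Let $\delta\colon I\to N\setminus E$ be a path joining the two components of $\partial N$. There is a smooth family of diffeomorphisms $\psi_{z,u}$ of $N$, for $(z,u)\in I^2$, all supported in one compact subset of $\Int N$, with the following properties.
\begin{enumerate}[(i)]
\item If $z$ is near $0$ or $1$, or $u$ is near $0$, then $\psi_{z,u}$ is the identity.
\item If $u$ is near $1$, then $\psi_{z,u}$ is the identity on a fixed neighbourhood of $E$.
\item The maps $\alpha,\alpha_0\colon I^2\to N_0$ given by $\alpha(r,z)=\psi_{z,1}(\delta(r))$ and $\alpha_0(r,z)=\delta(r)$ agree on $\partial I^2$, and $[\alpha-\alpha_0]=\pm[\partial E]\in H_2(N_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3) we may take $N=\{1\leq|x|\leq9\}\subset\R^3$, with $E$ the unit ball about a point $o$ of norm 5. Choose a smooth map $q\colon I^2\to\{|x|=5\}$ which equals $o$ near $\partial I^2$ and has degree one. Choose a smooth function $\rho$ on $\R^3$ which is 1 for $|x|\leq2$ and 0 for $|x|\geq3$. For each $z$, let $\theta_{z,u}$ be the flow, from time $0$ to time $u$, of the time-dependent vector field
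\[x\longmapsto\rho\big(x-q(z,u)\big)\,\frac{\partial q}{\partial u}(z,u).\]
On the ball of radius 2 about $o$, the map $\theta_{z,u}$ is translation by $q(z,u)-o$. Put $\psi_{z,u}=\theta_{z,u}^{-1}$. Then (i) and (ii) hold because $q=o$ near $\partial I^2$.

The map $G(r,z,u)=\psi_{z,u}(\delta(r))$ is a homotopy in $N$ from $\alpha_0$ to $\alpha$, rel $\partial I^2$. It represents $d[E]\in H_3(N,N_0)\cong\Z$, where $d$ is its degree over $o$. Taking boundaries gives $[\alpha-\alpha_0]=\pm d[\partial E]$. Now
\[G(r,z,u)-o=\delta(r)-q(z,u)\]
whenever either side has norm at most 2. So $d$ is, up to sign, the intersection number of the path $\delta$ with the sphere $q$, which is $\pm1$.
\end{proof}

\subsection{Construction of the pseudo-isotopy}\label{sec:construction}
Fix $n$ and write $w=c^n$. Choose a small smooth closed 3-ball $E\subset\tM$ which $p$ embeds in the complement of $p(S\cup\Gamma)$. We may assume that $E$ and $wE$ lie in the same component of $\tM\setminus S$. To arrange this, join them by a path and replace $E$ by $c^lE$, with $l$ so large that $c^l$ moves the path off $S$.

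Choose an arc $\beta$ which starts at $x_0$, runs a short way in $S$, turns off transversely into this component, passes once through $wE$, and ends on $\partial E$; see Figure \ref{fig:barbell}. We take it to be smooth apart from the turn, transverse to $\partial E$ and $w\partial E$, and to have no further intersections with $S$, $E$ or the translates of $E$. By general position we may assume that $p|_\beta$ is injective, that $\beta\cap\Gamma=\{x_0\}$, and that $\beta$ is transverse to the translates of $S$. Write
\[\beta\cap w\partial E=\{y_+,y_-\},\qquad v_\pm=w^{-1}y_\pm\in\partial E.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,-1.4)--(0,1) node[above] {$S$};
\draw[thick,blue] (-0.7,-0.8)--(0.7,-0.8) node[right] {$\delta$};
\draw[dashed] (4,0) circle (0.7);
\node at (4,1) {$wE$};
\draw[thick,fill=black!8] (8,0) circle (0.7);
\node at (8,0) {$E$};
\draw[very thick,red] (0,-0.8)--(0,0)--(7.3,0);
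\node[red] at (1.6,0.3) {$\beta$};
\fill (0,-0.8) circle (1.7pt) node[below left] {$x_0$};
\fill (3.3,0) circle (1.7pt) node[below left] {$y_+$};
\fill (4.7,0) circle (1.7pt) node[below right] {$y_-$};
\fill (8,0.7) circle (1.7pt) node[above] {$v_+$};
\fill (8,-0.7) circle (1.7pt) node[below] {$v_-$};
\end{tikzpicture}
\caption{\label{fig:barbell}A schematic of the barbell $S\cup\beta\cup\partial E$ in $\tM$. The deck transformation $w$ takes $v_\pm$ to $y_\pm$.}
\end{figure}

On the \emph{barbell} $B=S\cup\beta\cup\partial E$, the map $p$ identifies only finitely many pairs of distinct points. These are $\{y_+,v_+\}$, $\{y_-,v_-\}$, and pairs consisting of a point of $\beta$ and a point of $S\setminus\beta$. Choose a smooth function $h\colon\tM\to(0,1)$ which takes different values at the two points of each pair, with
\begin{equation}\label{eq:heights}
h(y_+)>h(v_+),\qquad h(y_-)<h(v_-).
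\end{equation}
Choose also a smooth function $\lambda\colon\tM\to(0,1]$ which is less than 1 exactly on $\Int E$. Then $(p,h)$ is injective on $B$, and $(p,h,\lambda)$ is injective on $B\cup E$. By (F2), the local diffeomorphism
\[\tM\times\R^2\longrightarrow M\times\R^2,\qquad(x,z,u)\longmapsto\big(p(x),\,h(x)+z,\,\lambda(x)+u\big)\]
is injective near $(B\cup E)\times\{(0,0)\}$.

Let $N$ be a thin regular neighbourhood of $B\cup E$. It is a bicollar of $S$ joined by a tube to a ball, so $N\cong S^2\times I$. We choose it to meet $\Gamma$ in a single short arc $\delta$ through $x_0$, joining its two boundary spheres. Then
\begin{equation}\label{eq:delta}
\Gamma\cap gN=g\delta,\qquad\text{and so}\qquad \delta\cap gN=\emptyset\ \text{ for }g\neq1.
\end{equation}
If $N$ is thin enough and $\eps>0$ is small enough, then
\[J(x,z,u)=\big(p(x),\;h(x)+\eps z,\;\lambda(x)+\eps(u-1)\big)\]
embeds $N\times I^2$ in $M\times(0,1)\times(0,1]\subset X\times I$. We also take $\eps$ smaller than both differences in \eqref{eq:heights}.

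Apply Lemma \ref{lem:push} to $N$, $E$ and $\delta$, and define $F\colon X\times I\to X\times I$ by
\[F\big(J(x,z,u)\big)=J\big(\psi_{z,u}(x),z,u\big)\]
on the image of $J$, and by the identity elsewhere. The map $J$ sends $N_0\times I\times 1$ into $X\times1$. So at each point of the frontier of its image in $X\times I$, either $x\in\partial N$, or $z\in\{0,1\}$, or $u=0$, or else $u=1$ and $x\in E$. By Lemma \ref{lem:push}, $F$ is the identity near all such points. Hence $F$ is a diffeomorphism. It is the identity near $X\times0\cup\partial X\times I$, so it is a pseudo-isotopy, and we put
\[f_n=F|_{X\times1}\in\Diff_{PI}(X,\partial X).\]

To describe the lift of $f_n$, let $j(x,z)=(x,h(x)+\eps z)$ and $T=j(N_0\times I)\subset\tX$. Since $J$ is injective, $T$ is disjoint from its translates. The lift $\tf_n$ sends $g\,j(x,z)$ to $g\,j(\psi_{z,1}(x),z)$ for $g\in\pi$ and $(x,z)\in N_0\times I$, and fixes all other points.

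\subsection{Calculation of the crossings}

\begin{proof}[Proof of Proposition \ref{prop:realise}]
Let $f_n$ be as above, and let $\alpha,\alpha_0$ be as in Lemma \ref{lem:push}. For any map $\sigma\colon I^2\to N_0$ which agrees with $\alpha_0$ on $\partial I^2$, define $C_\sigma\colon I^2\to\tX$ by
\[C_\sigma(r,s)=\begin{cases}j(\sigma(r,z),z)&\text{if }s=h(\delta(r))+\eps z\text{ with }z\in I,\\ (\delta(r),s)&\text{otherwise.}\end{cases}\]
By \eqref{eq:delta}, while $\gamma$ runs along $g\delta$ the band $A^{f_n}$ equals $gC_\alpha$, up to a reparametrisation of $r$ which may reverse direction. In one period this happens for $g=g_1,\ldots,g_m$. For all other $r$ the path $A^{f_n}(r,-)$ is vertical and has no crossings.

\smallskip
\textbf{Step 1:} \textit{simplifying $\alpha$.} Every $C_\sigma$ takes values in $T\cup(\delta\times I)$, and by \eqref{eq:delta} this set is disjoint from its translates. So a homotopy of $\alpha$ in $N_0$, rel $\partial I^2$, changes $A^{f_n}$ by a homotopy through bands. The space $N_0$ is a 3-sphere with three balls removed, so it is simply connected. By (F1), we may therefore replace $\alpha$ by any $\sigma$ with $[\sigma-\alpha_0]=[\alpha-\alpha_0]=\pm[\partial E]$.

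We obtain $\sigma$ from $\alpha_0$ by adding the sphere $\partial E$ along the whisker $\beta$. In detail, first homotope $\alpha_0$ within $\delta$, rel $\partial I^2$, so that it sends a round disc $D\subset\Int I^2$ to $x_0$. Let $D'$ be a smaller concentric disc, and redefine the map on $D$ as follows. Send each radial segment from $\partial D$ to $\partial D'$ along $\beta$ at constant speed. Send $D'$ onto $\partial E$, collapsing $\partial D'$ to the endpoint of $\beta$ and mapping $\Int D'$ diffeomorphically onto the complement of that point. One of the two choices of orientation for this last map gives the required class.

\smallskip
\textbf{Step 2:} \textit{listing the crossings of $C_\sigma$.} By \eqref{eq:delta}, no point of $\delta\times I$ takes part in a crossing. So the $g$-crossings of $C_\sigma$ correspond to the triples $(r,z,z')$ with
\[z<z',\qquad\sigma(r,z)=g\,\sigma(r,z'),\qquad h(\sigma(r,z))+\eps z>h(\sigma(r,z'))+\eps z'.\]
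The image of $\sigma$ is $\delta\cup\beta\cup\partial E$, and the only pairs of points in this set identified by $p$ are $\{y_+,v_+\}$ and $\{y_-,v_-\}$.

The preimage of $v_\pm$ is a single point $(r_\pm,z_\pm)\in\Int D'$. The preimage of $y_\pm$ is a round circle surrounding $D'$, which the line $r=r_\pm$ crosses transversely, once on each side of that point. Thus the path $\sigma(r_\pm,-)$ visits $y_\pm$, then $v_\pm$, then $y_\pm$ again. At a crossing the higher point must come first. By \eqref{eq:heights} and the choice of $\eps$, there are therefore exactly two crossings:
\begin{itemize}
\item the first visit to $y_+$ and the visit to $v_+$ form a $w$-crossing;
\item the visit to $v_-$ and the second visit to $y_-$ form a $w^{-1}$-crossing.
\end{itemize}

Both are transverse to $O$. For the first, consider $\sigma(r,z)-w\sigma(r,z')$ in a chart about $y_+$. Its $z$-derivative spans the tangent line of $\beta$. Modulo this line, its $r$- and $z'$-derivatives agree with a basis of the tangent plane of $w\partial E$. As $\beta$ is transverse to $w\partial E$, the three derivatives are independent. The second crossing is the same with $z$ and $z'$ exchanged.

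Finally, a $c^k$-crossing of $g_iC_\sigma$ is the same thing as a $g_i^{-1}c^kg_i$-crossing of $C_\sigma$. Since $w\neq w^{-1}$, the $i$th visit contributes $\pm1$ to $\Phi_k(f_n)$ if $g_i^{-1}c^kg_i\in\{w,w^{-1}\}$, and contributes nothing otherwise.
\end{proof}

\section{Pseudo-isotopic diffeomorphisms which are not isotopic}\label{sec:examples}

By Proposition \ref{prop:hom}, to prove Theorem \ref{thm:main} it remains to choose $S$, $\Gamma$, $c$ and $\gamma$ so that Proposition \ref{prop:realise} gives $\Phi(f_n)=\pm e_n$.

\subsection{The case of \texorpdfstring{$S^1\times S^2\times I$}{S1xS2xI}}
Here $\tM=\R\times S^2$. Let $c$ be translation by 1, and take $S=0\times S^2$, $\Gamma=\R\times\ast$ and $\gamma(r)=(r,\ast)$. Then $m=1$ and $g_1=1$. For $k,n\in\N$ we have $c^k\in\{c^n,c^{-n}\}$ exactly when $k=n$. Hence $\Phi(f_n)=\pm e_n$.

\subsection{The case of \texorpdfstring{$(M_1\# M_2)\times I$}{a connected sum times I}}
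The groups $\pi_1M_i$ are non-trivial, because a closed 3-manifold is not contractible. They are torsion free, as is the fundamental group of any finite-dimensional aspherical complex \cite[Proposition~2.45]{Hatcher}. So we can choose $a\in\pi_1M_1$ and $b\in\pi_1M_2$ with $a\neq a^{-1}$ and $b\neq1$.

Let $S$ be a lift of the connected sum sphere, and use a point $x_0\in S$ to identify $\pi$ with $\pi_1(M,p(x_0))=\pi_1M_1\ast\pi_1M_2$. Form a graph in $M$ from an edge crossing the sphere at $p(x_0)$ by attaching a loop at each end, one in each summand, representing $a$ and $b$ respectively. Let $\Gamma$ be its preimage. Let $\gamma$ be the lift, with $\gamma(0)=x_0$, of the periodic edge path which goes alternately around $a$ and $b$. Then $c=ab$ has infinite order, $m=2$, $g_1=1$ and $g_2=a$.

As before, the first visit contributes $\pm1$ exactly when $k=n$. For the second, $g_2^{-1}c^kg_2=(ba)^k$. As a reduced word in the free product this ends in $a$, whereas $c^n$ ends in $b$ and $c^{-n}$ ends in $a^{-1}\neq a$. So the second visit never contributes, and $\Phi(f_n)=\pm e_n$. This completes the proof of Theorem \ref{thm:main}.\qed

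\subsection{The closed manifolds \texorpdfstring{$M\times S^1$}{MxS1}}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The pseudo-isotopies of Section \ref{sec:construction} are the identity near $\partial X\times I$. So any product $f$ of the $f_n^{\pm1}$ closes up to an element $\widehat f\in\Diff_{PI}(M\times S^1)$. The classes of these elements form a subgroup. It suffices to show that $\Phi$ descends to it, that is, that $\Phi(f)=0$ whenever $\widehat f$ is isotopic to the identity.

Lift such an isotopy to homeomorphisms $\phi_\tau$ of $\tM\times\R$, for $\tau\in I$, with $\phi_0$ the identity. They commute with the deck group $\pi\times\Z$, and so change heights by less than some constant $L\geq1$. Consider the maps
\begin{align*}
(\R/\Z)\times\big(\{(s,t)\in\R^2\mid0\leq t-s\leq2L\}/\Z\big)&\longrightarrow Q/\Z,\\
(r,s,t)&\longmapsto\big[\phi_\tau(\gamma(r),s),\,c^k\phi_\tau(\gamma(r),t)\big],
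\end{align*}
where on each side $\Z$ shifts both heights. They send the boundary into the complement of $O/\Z$, so their intersection number with $O/\Z$ does not depend on $\tau$. For $\tau=0$ it is zero. The map $\phi_1$ is the periodic extension of $\tf$ composed with a central deck transformation. Its crossings have $s$ and $t$ in the same interval between consecutive integers, so for $\tau=1$ the intersection number is $\Phi_k(f)$.
\end{proof}

\begin{thebibliography}{LWXZ}

\bibitem[BG1]{BG1} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG2]{BG2} R. Budney and D. Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

\bibitem[Cha]{Cha} J. C. Cha, \emph{A homological approach to Dax invariants}, arXiv:2610.30837.

\bibitem[Dax]{Dax} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

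\bibitem[FGHK]{FGHK} E. Fern\'andez, D. T. Gay, D. Hartman and D. Kosanovi\'c, \emph{Grasper families of spheres in $S^2\times D^2$ and barbell diffeomorphisms of $S^1\times S^2\times I$}, arXiv:2412.07467.

\bibitem[Gab]{Gabai} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, arXiv:2006.15450.

\bibitem[GN]{GN} D. Galvin and I. Nonino, \emph{Pseudo-isotopy versus isotopy for homeomorphisms of 4-manifolds}, arXiv:2506.11905.

\bibitem[Hat]{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HW]{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[Igu1]{Igusa84} K. Igusa, \emph{What happens to Hatcher and Wagoner's formula for $\pi_0C(M)$ when the first Postnikov invariant of $M$ is nontrivial?}, Algebraic $K$-theory, number theory, geometry and analysis (Bielefeld, 1982), Lecture Notes in Math. 1046, Springer, 1984.

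\bibitem[Igu2]{Igusa21} K. Igusa, \emph{Second obstruction to pseudoisotopy in dimension 3}, arXiv:2112.08293.

\bibitem[Kos]{Kos} D. Kosanovi\'c, \emph{Diffeomorphisms of 4-manifolds from graspers}, arXiv:2405.05822.

\bibitem[KT]{KT} D. Kosanovi\'c and P. Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, arXiv:2209.12015.

\bibitem[LWXZ]{LWXZ} J. Lin, W. Wu, Y. Xie and B. Zhang, \emph{Dax invariant, light bulbs, and isotopy of symplectic structures}, preprint, 2025.

\bibitem[LXZ]{LXZ} J. Lin, Y. Xie and B. Zhang, \emph{Pseudo-isotopies of 3-manifolds with infinite fundamental groups}, arXiv:2602.09454.

\bibitem[Pal]{Palais} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem[Sin]{Singh} O. Singh, \emph{Pseudo-isotopies and diffeomorphisms of 4-manifolds}, arXiv:2111.15658.

\end{thebibliography}

\end{document}
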